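\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Identifiability of Adaptive Cumulative Exposure Distributed Lag Non-Linear Models from a Single Exposure Record}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A time series study of air pollution and health has one exposure record for each city. Adaptive cumulative exposure distributed lag non-linear models (ACE-DLNMs) use this record to estimate a lag weight function, an exposure-response function and covariate effects together. The existing identifiability result asserts that some knot sequence for the exposure spline makes the model identifiable, and its proof needs the mean response under exposure paths that were not observed. We show that one path of finite length is enough, for every knot sequence with gaps bounded above and below. With responses in continuous time and a non-degenerate random exposure, a record of length $T$ identifies the weight function with probability at least $1-Ce^{-cT}$. This holds against arbitrary rival exposure-response functions, allows up to $cT$ covariate parameters, and comes with a Lipschitz stability bound. With daily responses, an infinite record identifies an unrestricted weight function if and only if the fractional parts of the knots are dense, which fails for the daily knots used in practice. For the spline model with $D$ free coefficients, a rank condition and $2D+1$ informative days suffice. We show that this count is optimal up to an additive constant.
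\end{abstract}

\section{Introduction}

The health effects of air pollution can be non-linear and can be spread over several days. The adaptive cumulative exposure distributed lag non-linear model (ACE-DLNM) describes them with two functions. A weight function $w$ combines past exposures into an adaptive cumulative exposure (ACE), and a response function $f$ relates the ACE to the outcome \citep{kong2010,wilson2022,wang2023}. \citet{pan2025} developed a penalized spline version for general response types, and \citet{pan2026} extended it to several pollutants. The estimated curves can be interpreted only if the distribution of the responses determines them.

Most identifiability results for index models concern the population regression function \citep{lin2007,kong2010,ma2016}. The result closest to ours is Proposition 1 of \citet{pan2025}. It takes $w$ continuous, $f$ continuously differentiable and non-constant, and the exposure a non-constant cubic spline. It states that \emph{there exists} a knot sequence for the exposure under which the model is identifiable. Three questions are left open. First, the knots are chosen after the two competing weight functions, so the knots used in an analysis are not covered. Second, the proof differentiates an equality of means with respect to the spline coefficients of the exposure. This requires the equality for all nearby exposure paths, whereas a study observes one. Third, the exposure term is taken to be separable from the covariate terms, although along one path it is a function of time, just as the time trend is.

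Identification from one input has been studied for other models. \citet{hooker2013} treated the convolution model with linear $f$, and \citet{scheipl2016} described the loss of identifiability caused by low-rank functional covariates. \citet{boulle2026} proved a zero-one law for analytic systems that are linear in finitely many parameters. In engineering, the ACE-DLNM without covariates is called a Wiener system. Results there include consistent estimation under white Gaussian input \citep{greblicki1997} and recovery of a finite filter with polynomial $f$ \citep{lacy2003}. For analytic models with $D$ parameters, $D+1$ generic experiments identify a given parameter value \citep{sontag1996,alberti2026}. That count needs experiments that can be varied separately, while consecutive days share most of their exposure history.

In this paper, we answer the three questions. We show that: (1) in continuous time, a single finite record identifies the nonparametric model with exponentially high probability, for every knot sequence with bounded gaps and in the presence of a time trend and other covariates (Theorem~\ref{thm:cont}); (2) with daily responses, identifiability is equivalent to an explicit condition on the knots (Theorem~\ref{thm:daily}); and (3) in the spline model that is fitted in practice, $2D+1$ informative days suffice under a rank condition, while $D+1$ in general do not (Theorem~\ref{thm:spline}). All proofs are in the Web Appendices.

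\section{Adaptive Cumulative Exposure Distributed Lag Non-Linear Model}

For a maximum lag $L>0$, write $(u*x)(t)=\int_0^L u(l)x(t-l)\,dl$. Let $\mu_t$ be the mean response at time $t\in\mathcal T$, and let $g$ be a known link. The ACE-DLNM is
\begin{equation}
\eta(t)=g(\mu_t)=f\{E(t)\}+h(t),\qquad E=w*X,
\end{equation}
where $X$ is the exposure path and $h(t)=\sum_j h_j(z_{tj})$ collects the covariate terms. We condition on the covariates, so $h$ belongs to a known, non-random linear space $\mathcal H$ of functions of time.

A \emph{rival} is a second triple $(\wt w,\wt f,\wt h)$, whose ACE $\wt E$ and predictor $\wt\eta$ are computed from the same path $X$. The path \emph{identifies} $w$ if every rival with $\wt\eta=\eta$ on $\mathcal T$ has $\wt w=w$.

\subsection{Constraints}

\citet{pan2025}, following \citet{wilson2022}, impose the scale constraint $\int w^2=1$ and the sign constraint $\int w>0$. Two such weight functions are equal exactly when they are equal after division by their integrals. Except in Section~\ref{ss:spline}, we therefore rescale the argument of $f$ and work in the class
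$$
\mathcal W=\Big\{w\in L^1[0,L]:\int_0^L w(l)\,dl=1\Big\}.
$$
Let $P(t)=\max(t,0)^3$. We measure differences between weight functions by
$$
\|u\|_*=\max_{0\le t\le L+1}|(u*P)(t)|.
$$
This is a norm on $L^1[0,L]$, because the fourth derivative of $u*P$ is $6u$ almost everywhere on $[0,L]$.

\subsection{Continuous Exposure Process and Covariates}

The exposure is a cubic spline $X=\sum_{k\in\mathbb Z}\alpha_kB_k$. Here $B_k$ is the B-spline supported on $[\tau_k,\tau_{k+4}]$, and $\sum_kB_k=1$. A \emph{run} is a finite set of consecutive indices. We use the following Conditions.
\begin{enumerate}[(a)]
\item The knots satisfy $0<\delta\le\tau_{k+1}-\tau_k\le\Delta<\infty$.
\item Every finite set of coefficients $\alpha_k$ has a joint density, and there is a bounded open interval $J$ with the following property. For each $\nu\in\mathbb N$ and $\varepsilon>0$ there are $c_1,C_1>0$ such that, for any $n$ disjoint runs of length at most $\nu$ and any target values in $J$,
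$$
\Pr(\text{no run has all its coefficients within $\varepsilon$ of their targets})\le C_1e^{-c_1n}.
$$
\item There is a non-random partition of $[0,T]$ into intervals of positive length, on each of which all members of $\mathcal H$ are polynomials of degree at most $K$. At most $K$ of these pieces meet any interval of unit length.
\end{enumerate}

Condition (b) says that the exposure has variation of its own, given the covariates. It does not require stationarity. It holds if the density of each coefficient given the earlier ones is bounded below on $J$. It holds for every $J$ if the coefficients are Gaussian with bounded means and covariance eigenvalues bounded away from $0$ and $\infty$. \ref{app:cond} verifies these statements and treats interpolated daily measurements. Condition (c) covers spline trends, cyclic splines, day-of-week indicators, and splines of an interpolated covariate such as temperature.

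\subsection{Relation to the Existing Identifiability Result}

We first settle the case in which the predictor is known for all exposure paths, which is the setting of the proof in \citet{pan2025}. Conditions (a)--(c) are not needed here.

\begin{prop}\label{prop:all}
Take any locally finite set of knots, any non-empty $\mathcal T\subset\R$, any $w\in\mathcal W$ and any non-constant $f:\R\to\R$. Suppose that the lags $t-\tau_k$, $t\in\mathcal T$, are dense in $[0,L]$. Then a rival with $\wt\eta=\eta$ on $\mathcal T$ for every spline $X$ has $\wt w=w$, $\wt f=f+c_0$ and $\wt h=h-c_0$ for a constant $c_0$. If the lags are not dense, there is $\wt w\ne w$ in $\mathcal W$ with $\wt E=E$ on $\mathcal T$ for every $X$.
\end{prop}

The proof is in \ref{app:counter}. From now on only one path is available.

\section{Identifiability from a Single Record}

\subsection{Responses in Continuous Time}

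Let $\mathcal T=[0,T]$, as when $\mu_t$ is the intensity of hospital admissions. The following theorem is our main result. The proof is in \ref{app:cont}.

\begin{theorem}\label{thm:cont}
Assume Conditions (a) and (b), and fix $K$. Let $w\in\mathcal W$, and let $f:\R\to\R$ be continuously differentiable and non-constant on $J$. There are $c,C>0$ with the following property. Let $T>0$, and let $\mathcal H$ satisfy Condition (c) with $\dim\mathcal H\le cT$. Then, with probability at least $1-Ce^{-cT}$, the following hold simultaneously for all $\wt w\in\mathcal W$, all functions $\wt f:\R\to\R$, and all $h,\wt h\in\mathcal H$.
\begin{enumerate}[(i)]
\item The predictors satisfy
\begin{equation}\label{eq:stable}
\sup_{0\le t\le T}|\wt\eta(t)-\eta(t)|\ \ge\ c\min\{\|\wt w-w\|_*,1\}.
\end{equation}
\item If $\wt\eta=\eta$ on $[0,T]$, then $\wt w=w$, and there is a constant $c_0$ such that $\wt h=h-c_0$ on $[t_0,t_1]$ and $\wt f=f+c_0$ on $E([t_0,t_1])$.
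\end{enumerate}
The random times $t_0,t_1$ do not depend on the rival, and $\Pr(t_0>s)+\Pr(T-t_1>s)\le Ce^{-cs}$ for all $s>0$.
\end{theorem}

By the Borel--Cantelli lemma, almost surely all records of sufficiently large integer length identify $w$. The constant $c_0$ is the usual intercept ambiguity of an additive model. The short margins in (ii) are there because a final rise of $E$ to levels not seen before can be traded against $h$. If every member of $\mathcal H$ that is constant on $[t_0,t_1]$ is constant on $[0,T]$, then (ii) extends to the whole record.

The norm in \eqref{eq:stable} cannot be strengthened. Suppose that the coefficients are bounded and $f$ is Lipschitz. Then the rival $(\wt w,f,h)$ satisfies $\sup|\wt\eta-\eta|\le C'\|\wt w-w\|_*$, by Lemma~\ref{lem:norm}.

The main difficulty in the proof is that the rivals form a non-compact, infinite-dimensional set, and that $\wt f$ has no regularity. We construct a finite list of exposure patterns with the following property. Any rival that violates \eqref{eq:stable} forces the supremum or the oscillation of $h-\wt h$ to be larger on every occurrence of one pattern than on every occurrence of another. The patterns occur at random times, and a space of dimension $cT$ is too small to sort them in this way.

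The next proposition shows which features of Theorem~\ref{thm:cont} are unavoidable. The proof is in \ref{app:counter}.

\begin{prop}\label{prop:sharp}
Assume Conditions (a) and (b), and fix $T$. In (i)--(iii), let $\mathcal H=\{0\}$ and let $w\in\mathcal W$ be arbitrary.
\begin{enumerate}[(i)]
\item For every $f$, a non-empty open set of paths with coefficients in $J$ fails to identify $w$.
\item For almost every path there is a smooth $f$, non-constant on $E([0,T])$, for which $w$ is not identified.
\item If $f$ is locally constant on a dense open set, as the Cantor function is, then almost surely $w$ is not identified.
\item For suitable $w$ and linear $f$, there is a space $\mathcal H$ of dimension at most $(T+L)/\delta+5$ for which no path identifies $w$. It satisfies Condition (c) with $K$ depending only on $\delta$.
\end{enumerate}
\end{prop}

Thus the probability in Theorem~\ref{thm:cont} cannot be replaced by one, and the record length must depend on $f$. Continuity of $f$ is not enough, and the order $T$ of the dimension bound is optimal. Parts (i) and (ii) also show that no choice of knots makes the proposition of \citet{pan2025} true for every non-constant path on a finite record.

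\subsection{Daily Responses}

Now let $\mathcal T=\{1,2,\dots\}$ and $L\ge1$. Let $\Lambda$ be the set of $\lambda\in(0,L]$ that are limits of lags $t_i-\tau_{k_i}$ with $t_i\in\mathcal T$ and $t_i\to\infty$. Define the following space of functions of $l\in[0,L]$:
$$
\mathcal S=\mathrm{span}\{1,\ l,\ l^2,\ l^3,\ P(\lambda-l):\lambda\in\Lambda\}.
$$

\begin{theorem}\label{thm:daily}
Assume Conditions (a) and (b), and let $\mathcal H$ be any finite-dimensional space of sequences. With probability one, the following holds for all $w,\wt w\in\mathcal W$, all $h,\wt h\in\mathcal H$, and all continuous $f,\wt f$ with $f$ non-constant on $J$. If $\wt\eta=\eta$ on $\mathcal T$, then $\wt f-f$ is constant on $J$ and $\wt w-w$ is orthogonal to $\mathcal S$.

If the fractional parts of the positive knots are dense in $[0,1]$, then almost every path identifies $w$. Otherwise no path does.
\end{theorem}

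The proof is in \ref{app:daily}. For integer $L$ and knots at the half-integers, as in \citet{pan2025}, the space $\mathcal S$ has dimension $L+4$. It contains $l\mapsto X(t-l)$ for every integer $t$. The weight functions compatible with the record are then exactly those in $w+\mathcal S^\perp$.

\subsection{The Spline Model with Finitely Many Days}\label{ss:spline}

Let $L$ be an integer, $\tau_k=k-1/2$, and $\mathcal T=\{1,\dots,N\}$. Then
\begin{equation}\label{eq:filter}
E(t)=\sum_{j=0}^{L+3}(\Psi w)_j\,\alpha_{t-j},\qquad (\Psi w)_j=\int_0^Lw(l)B_0(j-l)\,dl.
\end{equation}
In this subsection, the true parameters and the rivals are restricted as follows. The weight function lies in a space $\mathcal V\subset L^2[0,L]$ of dimension $d^w$ and satisfies the scale and sign constraints. The response function lies in a $d^f$-dimensional space $\mathcal F$ of piecewise polynomials with finitely many pieces. The space $\mathcal H\subset\R^N$ is arbitrary, with dimension $d^h$. The number of free coefficients is
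$$
D=d^w-1+d^f+d^h.
$$
Day $t$ is \emph{informative} if $f$ is not constant on any neighbourhood of $E(t)$. If $f$ has no flat piece, every day is informative.

\begin{theorem}\label{thm:spline}
\begin{enumerate}[(i)]
\item Suppose that $\Psi$ is not injective on $\mathcal V$, as is always the case when $d^w>L+4$. If $w$ is not orthogonal to $\mathcal V\cap\ker\Psi$, then no path identifies $w$, for any $N$.
\item Suppose that $\Psi$ is injective on $\mathcal V$, and fix $(w,f,h)$. Outside a Lebesgue null set of exposure coefficients, every path with at least $2D+1$ informative days identifies $w$.
\item For every $d^h\ge1$ there is a model with $d^w=2$, $d^f=7$, $\Psi$ injective on $\mathcal V$, and $N=2D-16$ days, all informative, in which a non-empty open set of paths fails to identify $w$.
\end{enumerate}
\end{theorem}

The proof is in \ref{app:spline}. Once $w$ is known, the model is linear in $(f,h)$, and these are identified exactly when the corresponding design matrix has full column rank.

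The dimension count behind (ii) follows the idea of \citet{sontag1996,sontag2002}. In that work, $2D+1$ experiments identify all parameter values at once, and $D+1$ identify a given one. Part (iii) shows that overlapping lag windows can double the count for a given value.

\section{Application: Choice of Basis in Daily Studies}

The Canadian analysis of \citet{pan2025} uses $L=15$, half-integer knots, and 6,574 days in each city. By \eqref{eq:filter}, the likelihood then depends on $w$ only through 19 linear functionals, apart from end effects of the interpolation. By Theorem~\ref{thm:daily}, an infinite record determines all 19 under the normalization $\int w=1$. Any finer feature of an estimated weight function is supplied by the basis, the constraints or the penalty.

Theorem~\ref{thm:spline} gives a check that can be made before seeing the responses. One takes $d^w\le19$ and verifies that the $19\times d^w$ matrix of $\Psi$ has full column rank. The required number of days is then modest. With $D=200$, for example, 401 informative days suffice.

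\section{Discussion}

For a single exposure record, the role of the knots depends on when responses are recorded. In continuous time, every knot sequence with gaps bounded above and below identifies the nonparametric model after a finite time. With daily responses, daily knots never do, and the weight function has to be restricted.

The constant $c$ in Theorem~\ref{thm:cont} comes from the probability that a stretch of exposure is close to a prescribed pattern. It can be exponentially small in $L$ or smaller, so the theorem is not a practical sample size formula. We do not know whether a record of length polynomial in $L$ suffices in the nonparametric model. Our results also concern the exact predictor. Rates of estimation from noisy counts, and the effect of exposure measurement error, remain to be studied.

\begin{thebibliography}{99}
\bibitem[Alberti et~al.(2026)]{alberti2026} Alberti, G.~S., Poletti, D., Sanna, S. and Santacesaria, M. (2026). Analytic inverse problems with finitely many random measurements. arXiv:2608.14324.
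\bibitem[Boull\'e et~al.(2026)]{boulle2026} Boull\'e, N., Halikias, D., Otto, S.~E. and Townsend, A. (2026). A zero-one law for one-shot system identification. arXiv:2607.15832.
\bibitem[de~Boor(1978)]{deboor1978} de Boor, C. (1978). \emph{A Practical Guide to Splines}. Springer.
\bibitem[Goldberg and Jerrum(1995)]{goldberg1995} Goldberg, P.~W. and Jerrum, M.~R. (1995). Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18, 131--148.
\bibitem[Greblicki(1997)]{greblicki1997} Greblicki, W. (1997). Nonparametric approach to Wiener system identification. \emph{IEEE Transactions on Circuits and Systems I} 44, 538--545.
\bibitem[Hooker(2013)]{hooker2013} Hooker, G. (2013). On the identifiability of the functional convolution model. arXiv:1309.2178.
\bibitem[Kong et~al.(2010)]{kong2010} Kong, E., Tong, H. and Xia, Y. (2010). Statistical modelling of nonlinear long-term cumulative effects. \emph{Statistica Sinica} 20, 1097--1123.
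\bibitem[Lacy and Bernstein(2003)]{lacy2003} Lacy, S.~L. and Bernstein, D.~S. (2003). Identification of FIR Wiener systems with unknown, non-invertible, polynomial non-linearities. \emph{International Journal of Control} 76, 1500--1507.
\bibitem[Lin and Kulasekera(2007)]{lin2007} Lin, W. and Kulasekera, K.~B. (2007). Identifiability of single-index models and additive-index models. \emph{Biometrika} 94, 496--501.
\bibitem[Ma(2016)]{ma2016} Ma, S. (2016). Estimation and inference in functional single-index models. \emph{Annals of the Institute of Statistical Mathematics} 68, 181--208.
\bibitem[Pan et~al.(2025)]{pan2025} Pan, T., Shin, H.~H., McGee, G. and Stringer, A. (2025). Estimating associations between cumulative exposure and health via generalized distributed lag non-linear models using penalized splines. arXiv:2505.15759.
\bibitem[Pan et~al.(2026)]{pan2026} Pan, T., Shin, H.~H., Stringer, A. and McGee, G. (2026). A unified framework for multiple exposure distributed lag non-linear models for air pollution epidemiology. arXiv:2604.22692.
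\bibitem[Scheipl and Greven(2016)]{scheipl2016} Scheipl, F. and Greven, S. (2016). Identifiability in penalized function-on-function regression models. \emph{Electronic Journal of Statistics} 10, 495--526.
\bibitem[Sontag(1996)]{sontag1996} Sontag, E.~D. (1996). Critical points for least-squares problems involving certain analytic functions, with applications to sigmoidal nets. \emph{Advances in Computational Mathematics} 5, 245--268.
\bibitem[Sontag(2002)]{sontag2002} Sontag, E.~D. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{Journal of Nonlinear Science} 12, 553--583.
\bibitem[Wang et~al.(2023)]{wang2023} Wang, Y. et al. (2023). Semiparametric distributed lag quantile regression for modeling time-dependent exposure mixtures. \emph{Biometrics} 79, 2619--2632.
\bibitem[Warren(1968)]{warren1968} Warren, H.~E. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Transactions of the American Mathematical Society} 133, 167--178.
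\bibitem[Wilson et~al.(2022)]{wilson2022} Wilson, A. et al. (2022). Kernel machine and distributed lag models for assessing windows of susceptibility to environmental mixtures in children's health studies. \emph{Annals of Applied Statistics} 16, 1090--1110.
\end{thebibliography}

\clearpage
\appendix
\renewcommand{\thesection}{Web Appendix \Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

\section{Exposure Patterns}

Throughout this Web Appendix, Conditions (a) and (b) hold. Put $R=2L+2+\Delta$ and $\ell(u)=\int_0^Ll\,u(l)\,dl$.

\subsection{Bounds in Terms of $\|\cdot\|_*$}

\begin{lemma}\label{lem:norm}
There is $C_0\ge1$, depending only on $L,\delta,\Delta$, such that for all $u\in L^1[0,L]$:
\begin{enumerate}[(i)]
\item $|\ell(u)|\le C_0\|u\|_*$, and $|(u*P)(t)|\le C_0\|u\|_*$ for $t\le R$;
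\item for every spline $x=\sum_k\gamma_kB_k$ and every $t$,
$$
|(u*x)(t)|\le C_0\|u\|_*\max\{|\gamma_k|:B_k\not\equiv0\text{ on }[t-L,t]\}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u*P$ vanishes on $(-\infty,0]$. On $[L,\infty)$ it equals the cubic $\int u(l)(t-l)^3dl$. This cubic is bounded by $\|u\|_*$ on $[L,L+1]$, so its coefficients are at most a constant times $\|u\|_*$. Its $t^2$ coefficient is $-3\ell(u)$. This proves (i), and the same bound with $R$ replaced by $L+4\Delta$.

By the divided difference formula, $B_k$ is a linear combination of $P(\cdot-\tau_j)$, $k\le j\le k+4$, with coefficients of modulus at most $4\Delta/\delta^4$. At most $L/\delta+5$ B-splines are non-zero on $[t-L,t]$, and their knots satisfy $t-\tau_j\le L+4\Delta$. This proves (ii).
\end{proof}

\subsection{Windows and Patterns}

The \emph{window} at a knot $\tau$ is the time interval $[\tau,\tau+R]$. Its \emph{run} consists of the indices $k$ with $B_k\not\equiv0$ on $[\tau-L,\tau+R]$. These runs have bounded length. A time interval of length $s$ contains at least $s/(L+R+5\Delta)-1$ windows with disjoint runs.

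Let $\tau+\sigma$ be the first knot at or after $\tau+L+1$. Then $\sigma\ge L+1$ and $\sigma+L+1\le R$. A \emph{pattern} is a function
$$
p(s)=b+a_1s+a_2s^2+a_3s^3+a_4P(s)+a_5P(s-\sigma),
$$
where $b,a_1,\dots,a_5$ are fixed and $\sigma$ is that of the window under consideration. The function $p(\cdot-\tau)$ is a spline on the given knots.

The $k$th B-spline coefficient of a cubic spline is bounded by an absolute constant times the supremum of the spline on $[\tau_k,\tau_{k+4}]$ \citep[Chapter XI]{deboor1978}. Hence, on the run, the coefficients of $p(\cdot-\tau)$ are within $C_2\sum_i|a_i|$ of $b$, where $C_2$ depends only on $L$ and $\Delta$. We call $p$ \emph{admissible} if $b\in J$ and $C_2\sum_i|a_i|<\mathrm{dist}(b,\partial J)$. These coefficients then lie in $J$.

Given a tolerance $\varepsilon>0$, the window \emph{shows} $p$ if, on its run, the coefficients of $X$ are within $\varepsilon/C_0$ of those of $p(\cdot-\tau)$. By Lemma~\ref{lem:norm}, this implies
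\begin{equation}\label{eq:show}
|(u*X)(\tau+t)-(u*p)(t)|\le\varepsilon\|u\|_*\qquad\text{for all }u\in L^1[0,L],\ 0\le t\le R.
\end{equation}

\subsection{Covariates Cannot Separate Two Patterns}

The next lemma is a counting argument of Vapnik--Chervonenkis type. It uses the bound of \citet{warren1968}, in the form given by \citet[Corollary 2.1]{goldberg1995}: if $M\ge k$, then $M$ real polynomials of degree at most $d$ in $k$ variables produce at most $(8edM/k)^k$ sign vectors in $\{-,0,+\}^M$.

\begin{lemma}\label{lem:sep}
Fix admissible patterns $p,p'$, a tolerance $\varepsilon$, and a semialgebraic function $\Phi:\R^{q}\to\R$. There are $c,C>0$ with the following property. Take $n$ windows with disjoint runs, a space $\mathcal H$ with $\dim\mathcal H\le cn$, and non-random linear maps $\Pi_1,\dots,\Pi_n:\mathcal H\to\R^{q}$. With probability at least $1-Ce^{-cn}$, for every $H\in\mathcal H$ there are a window $i$ showing $p$ and a window $i'$ showing $p'$ such that $\Phi(\Pi_iH)\le\Phi(\Pi_{i'}H)$.
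\end{lemma}

\begin{proof}
Consider the non-random family of sets
$$
S(H,\xi)=\{i:\Phi(\Pi_iH)\le\xi\},\qquad H\in\mathcal H,\ \xi\in\R.
$$
Suppose that the conclusion fails for $H$. Let $\xi$ be the largest value of $\Phi(\Pi_iH)$ among windows showing $p'$. If there are no such windows, take $\xi$ below all $n$ values. Then no window in $S(H,\xi)$ shows $p$, and no window outside it shows $p'$. For a fixed set $S$, this event has probability at most $C_1e^{-c_1n}$. This follows from Condition (b), with targets given by $p$ on $S$ and by $p'$ off $S$.

It remains to count the sets. Whether $\Phi(y)\le\xi$ is decided by the signs of a fixed finite list of polynomials in $(y,\xi)$. With $k=\dim\mathcal H+1$, Warren's bound therefore gives at most $(C_3n/k)^k$ sets, where $C_3$ depends only on $\Phi$. If $n\ge1/c$, then $k\le2cn$. For small $c$, the number of sets is thus at most
$$
\exp\{2cn\log(C_3/(2c))\}\le e^{c_1n/2}.
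$$
A union bound completes the proof. Taking $C\ge e$ covers $n<1/c$.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}}\label{app:cont}

Choose a point of $J$ at which $f'\ne0$. All weight functions integrate to one, so we may subtract this point from $X$. We may also multiply the predictors by a non-zero constant. Hence assume that $0\in J$ and $f'(0)=1$. We write $\osc=\sup-\inf$.

\subsection{Choice of Patterns}

By Condition (c), at most $K'=K\lceil R\rceil$ pieces meet a window. On each piece, a function $H\in\mathcal H$ has at most $K$ monotone sections. Allowing also for jumps between pieces, we obtain on every window in $[0,T]$
\begin{equation}\label{eq:tv}
\text{total variation of }H\ \le\ K_1\osc H,\qquad K_1=K'(K+1).
\end{equation}
Define
$$
m=2K_1,\qquad W=1+C_0(C_0+2)\|w\|_*,\qquad A=2C_0(W+3),\qquad \gamma=\frac1{1024\,mAC_0}.
$$
For $\kappa>0$, put $a=\kappa/(4mA)$ and take the tolerance $\varepsilon=a/512$. The \emph{cells} are the intervals $I_j=[\kappa j/m,\kappa(j+1)/m]$, $j\in\mathbb Z$, that are contained in $[-\kappa(A+2),\kappa(A+2)]$. Let $b_j$ be the centre of $I_j$, and let $Q(s)=P(s)-(C_0+1)P(s-\sigma)$. We use the following finite list of patterns:
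\begin{center}
\begin{tabular}{ccccc}
\hline
swing & plateau & ramp & flat $j$ & kink $j$\\ \hline
$\kappa Q(s)$ & $\kappa(W+3)$ & $\kappa s$ & $b_j$ & $b_j+aP(s)$\\ \hline
\end{tabular}
\end{center}

Each pattern, and also $\varepsilon$, is proportional to $\kappa$. We can therefore fix $\kappa$ so small that two things hold. First, all the patterns are admissible. Second, $|f'-1|\le\gamma$ on an interval that contains all values of $v*X$ on windows showing these patterns, for all $v\in\mathcal W$ with $\|v\|_*\le2(W+3)$. The second requirement can be met by \eqref{eq:show} and Lemma~\ref{lem:norm}, and it covers $v=w$.

\subsection{Balanced Records}

Call the record \emph{balanced} if the following holds for every $H\in\mathcal H$, every ordered pair $p,p'$ from the list, and each of the two functionals $\sup$ and $\osc$. There are windows in $[0,T]$ showing $p$ and $p'$, respectively, such that the functional of $H$ on the first is at most that on the second.

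Intersect each piece with a given window, and parametrize the closure of each non-empty intersection affinely by $[0,1]$. Then $H$ is represented on the window by $K'$ polynomials of degree at most $K$, with repetitions if necessary. Their coefficients are linear in $H$. By the Tarski--Seidenberg theorem, $\sup H$ and $\osc H$ are fixed semialgebraic functions of these coefficients. Lemma~\ref{lem:sep} and a finite union bound now give $c,C>0$ such that the record is balanced with probability at least $1-Ce^{-cT}$ whenever $\dim\mathcal H\le cT$.

For $s\ne s'$, the difference $E(s)-E(s')$ is a linear form in finitely many coefficients. It is not the zero form, since it equals $s-s'$ when $X(t)=t$. Hence
\begin{equation}\label{eq:ties}
\Pr\{E(s)=E(s')\}=0.
\end{equation}
From now on, assume that the record is balanced and that $E$ takes distinct values at distinct endpoints of the pieces. The rest of the argument is deterministic.

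\subsection{Proof of Part (i)}

Take any rival, and put $H=h-\wt h$ and $\rho=\sup_{[0,T]}|\wt\eta-\eta|$. We may assume that $\rho<\infty$. On $[0,T]$,
\begin{equation}\label{eq:H}
H=\wt f(\wt E)-f(E)+(\eta-\wt\eta).
\end{equation}

\medskip\noindent\textit{Case 1: $\|\wt w\|_*>2(W+3)$.}
Choose $t^*\in[0,L+1]$ with $|(\wt w*P)(t^*)|=\|\wt w\|_*$. Since $t^*\le\sigma$, we have $(\wt w*Q)(t^*)=(\wt w*P)(t^*)$. By Lemma~\ref{lem:norm},
$$
(\wt w*Q)(t^*+\sigma)=(\wt w*P)(t^*+\sigma)-(C_0+1)(\wt w*P)(t^*)
$$
has the opposite sign and has modulus at least $\|\wt w\|_*$. Now $\varepsilon\le\kappa/4$ and $\wt E$ is continuous. By \eqref{eq:show}, on every swing window $\wt E$ takes all values of modulus at most $\frac34\kappa\|\wt w\|_*$. On every plateau window,
$$
|\wt E|\le\kappa(W+3)+\varepsilon\|\wt w\|_*\le\tfrac34\kappa\|\wt w\|_*.
$$
For the true weight function, $|w*Q|\le W$ on $[0,R]$ and $\varepsilon\|w\|_*\le\kappa$. Thus $E\le\kappa(W+1)$ on swing windows, and $E\ge\kappa(W+2)$ on plateau windows.

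Take any swing window and any plateau window. For each $t'$ in the second there is $t$ in the first with $\wt E(t)=\wt E(t')$. Since $f'\ge1/2$ on the relevant interval, \eqref{eq:H} gives
$$
H(t)-H(t')\ge f\{E(t')\}-f\{E(t)\}-2\rho\ge\kappa/2-2\rho.
$$
So $\sup H$ on the swing window exceeds $\sup H$ on the plateau window by at least $\kappa/2-2\rho$. The record is balanced, and therefore $\rho\ge\kappa/4$.

\medskip\noindent\textit{Case 2: $\|\wt w\|_*\le2(W+3)=A/C_0$.}
Put $u=\wt w-w$, $\theta=\|u\|_*$ and $\chi=\wt f-f$, and note that $\int u=0$. We rewrite \eqref{eq:H} as
$$
H=\chi(\wt E)+r+(\eta-\wt\eta),\qquad r=f(\wt E)-f(E).
$$
On windows showing a listed pattern, the mean value theorem gives $r(t)=\beta(t)(u*X)(t)$ with $|\beta(t)-1|\le\gamma\le1/2$.

\smallskip\noindent\textit{Step 1: the size of $r$.}
We apply \eqref{eq:show}. For a flat pattern $u*p=0$, so $|r|\le2\varepsilon\theta$. For the ramp $u*p=-\kappa\ell(u)$, so
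$$
|r+\kappa\ell(u)|\le\gamma\kappa C_0\theta+2\varepsilon\theta=a\theta/128.
$$
Hence, with $\zeta=2\rho+a\theta/64$,
\begin{equation}\label{eq:small}
\osc\{H-\chi(\wt E)\}\le\zeta\qquad\text{on flat and ramp windows.}
\end{equation}
For a kink pattern, $u*p=a(u*P)$. This vanishes at $t=0$ and has modulus $a\theta$ somewhere in $[0,L+1]$. Thus $\osc r\ge(a-\varepsilon)\theta/2-2\varepsilon\theta\ge a\theta/4$, and
\begin{equation}\label{eq:large}
\osc\{H-\chi(\wt E)\}\ge a\theta/4-\zeta\qquad\text{on kink windows.}
\end{equation}
On flat $j$ and kink $j$ windows, $|\wt E-b_j|\le2aA=\kappa/(2m)$, so $\wt E$ stays in $I_j$. Let $o_j=\osc_{I_j}\chi$. Then \eqref{eq:small} and \eqref{eq:large} give
\begin{equation}\label{eq:flatkink}
\osc H\le o_j+\zeta\ \text{ on flat $j$ windows},\qquad
\osc H\ge a\theta/4-\zeta-o_j\ \text{ on kink $j$ windows}.
\end{equation}

\smallskip\noindent\textit{Step 2: a cell on which $\chi$ is nearly constant.}
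On a ramp window,
$$
|\wt E(\tau+t)-\kappa\{t-\ell(\wt w)\}|\le\varepsilon A\le\kappa/4.
$$
As $t$ goes from $0$ to $2$, the function $\wt E(\tau+t)$ therefore crosses the interval
$$
V=\big[\kappa\{1/4-\ell(\wt w)\},\ \kappa\{7/4-\ell(\wt w)\}\big].
$$
Since $|\ell(\wt w)|\le A$ and $m\ge2$, this interval contains $m$ cells. Fix $m$ such cells, and let $I_j$ be one with the smallest oscillation of $\chi$. This choice does not depend on the window.

For each of these cells $I_i$, let $\Gamma_i$ be the following time interval within the window. It ends at the first visit of $\wt E$ to the upper end of $I_i$, and it starts at the last preceding visit to the lower end. Then $\wt E(\Gamma_i)=I_i$, and the $\Gamma_i$ have disjoint interiors. By \eqref{eq:small}, $o_i\le\osc_{\Gamma_i}H+\zeta<\infty$. Summing over the $m$ cells and using \eqref{eq:tv}, we get
$$
m\,o_j\le K_1\osc H+m\zeta\qquad\text{on every ramp window.}
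$$
By balance and \eqref{eq:flatkink},
\begin{equation}\label{eq:ramp}
\osc H\le o_j+\zeta\qquad\text{on some ramp window.}
\end{equation}
Since $m=2K_1$, the last two displays give $o_j\le3\zeta$.

\smallskip\noindent\textit{Step 3: comparison of kink and flat windows.}
By balance, $\osc H$ on some kink $j$ window is at most $\osc H$ on some flat $j$ window. By \eqref{eq:flatkink},
$$
a\theta/4\le2o_j+2\zeta\le8\zeta=16\rho+a\theta/8.
$$
Thus $\rho\ge a\theta/128$. Together with Case 1, this proves \eqref{eq:stable}, after decreasing $c$ if necessary.

\subsection{Proof of Part (ii)}

Let $t_0$ be the end of the first ramp window in $[0,T]$, and let $t_1$ be the start of the last. If there is none, put $t_0=T$ and $t_1=0$. The tail bounds follow from Condition (b), applied to windows with disjoint runs in $[0,s]$ and in $[T-s,T]$.

Suppose that $\rho=0$. Part (i) gives $\wt w=w$. We are therefore in Case 2, with $\zeta=o_j=0$ and $H=\chi(E)$. By \eqref{eq:ramp}, $H$ equals a constant $c_0$ on some ramp window. Hence $\chi=c_0$ on $V$.

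Let $V^*$ be the largest open interval that contains the interior of $V$ and on which $\chi=c_0$. Call a piece $G$ of the partition \emph{good} if $E(\overline G)$ meets $V^*$. On a good piece, the polynomial $H-c_0$ vanishes on a non-empty open set, so it vanishes on all of $G$. Hence $\chi=c_0$ on the interval $E(G)$, which meets $V^*$. By maximality, $E(\overline G)\subset\overline{V^*}$.

Suppose that a piece lying between two good pieces is not good. Extend it to a maximal string of consecutive pieces that are not good, and let $[s,s']$ be the closure of their union. The interval $E([s,s'])$ misses $V^*$, so it lies on one side of $V^*$. Both $s$ and $s'$ are endpoints of good pieces, so $E(s),E(s')\in\overline{V^*}$. This forces $E(s)=E(s')$, which we have excluded.

Every ramp window meets a good piece. All pieces that meet $[t_0,t_1]$ are therefore good. Thus $H=c_0$ on $[t_0,t_1]$ and $\chi=c_0$ on $E([t_0,t_1])$. \qed

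\section{Proof of Theorem \ref{thm:daily}}\label{app:daily}

The lags $t-\tau_k$ have a limit in $[0,1]$ along some sequence with $t\to\infty$. If this limit is $0$, then $1$ is also a limit. Since $L\ge1$, the set $\Lambda$ is non-empty. Let $\Lambda_0$ be a countable dense subset of $\Lambda$. For each $\lambda\in\Lambda_0$, fix a sequence with $t_i-\tau_{k_i}\to\lambda$ such that $t_i$ lies in the window at $\tau_{k_i}$ and these windows have disjoint runs.

Consider the admissible patterns $b+a\pi$ with rational $a,b$ and $\pi\in\{s,s^2,s^3,P(s)\}$. Apply Lemma~\ref{lem:sep} to the windows $i_0<i\le i_0+n$, with $\Pi_iH=H(t_i)$ and $\Phi$ the identity, and let $n\to\infty$. After a countable intersection, the following holds with probability one. For all $\lambda\in\Lambda_0$, all such patterns $p,p'$, all rational tolerances $\varepsilon$, all $i_0$ and all $H\in\mathcal H$, there are windows $i,i'>i_0$ showing $p,p'$ with $H(t_i)\le H(t_{i'})$. We work on this event.

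Suppose that $\wt\eta=\eta$ on $\mathcal T$, so that $H=h-\wt h=\wt f(\wt E)-f(E)$. Fix $\lambda\in\Lambda_0$ and define
$$
F(p)=\wt f\{(\wt w*p)(\lambda)\}-f\{(w*p)(\lambda)\}.
$$
Let $\varepsilon\to0$ and $i_0\to\infty$. By \eqref{eq:show} and continuity, $F(p)\le F(p')$. Interchanging $p$ and $p'$ shows that $F$ equals a constant $c_0$. By continuity, this remains true for real $a,b$ with $b+a\pi$ admissible.

Taking $a=0$ gives $\wt f=f+c_0$ on $J$. Now put $y=(w*\pi)(\lambda)$ and $\wt y=(\wt w*\pi)(\lambda)$. For $b$ near any given point of $J$, and for small $a$, we obtain
$$
f(b+a\wt y)=f(b+ay).
$$
If $\wt y\ne y$, the linear map $(b,a)\mapsto(b+a\wt y,b+ay)$ is invertible. Then $f$ is locally constant on $J$, and hence constant, which is a contradiction. So $u=\wt w-w$ satisfies $(u*\pi)(\lambda)=0$ for each $\pi$ and each $\lambda\in\Lambda_0$. By continuity this holds for all $\lambda\in\Lambda$. Together with $\int u=0$, this says that $u$ is orthogonal to $\mathcal S$.

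If the fractional parts of the positive knots are dense, then $\Lambda=(0,L]$. Hence $u*P=0$ on $[0,L]$, and $u=0$. If they are not dense, they remain so after adding the finitely many knots in $[-L,0]$. The lags $t-\tau_k$ are then not dense in $[0,L]$, and the last statement of Proposition~\ref{prop:all} applies. \qed

\section{Proof of Theorem \ref{thm:spline}}\label{app:spline}

The B-splines sum to one, so $\sum_j(\Psi u)_j=\int u$.

\begin{proof}[Proof of (i)]
Let $u\ne0$ be the orthogonal projection of $w$ onto $\mathcal V\cap\ker\Psi$, and let $\wt w=w-2u$. This function has the same norm and the same image under $\Psi$ as $w$, and hence the same integral. It satisfies both constraints, and $\wt E=E$ on $\mathcal T$.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix bases of $\mathcal V$, $\mathcal F$ and $\mathcal H$. Let $\mathbb K\subset\R$ be the countable field generated by the following numbers:
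\begin{itemize}
\item the entries of the matrix of $\Psi$ on $\mathcal V$, and of the Gram matrix of $\mathcal V$;
\item the coefficients of the polynomial pieces of the basis of $\mathcal F$;
\item the entries of the basis of $\mathcal H$;
\item the coordinates of $w$, $f$ and $h$.
\end{itemize}
There are countably many non-zero polynomials over $\mathbb K$, and each vanishes on a null set. So, outside a null set, the $n=N+L+3$ coefficients $\alpha_k$ that occur in \eqref{eq:filter} are algebraically independent over $\mathbb K$. Since $\Psi w\ne0$, we may also assume that no $E(t)$ is a breakpoint of $f$.

Suppose that a rival has $\wt\eta=\eta$ and $\wt w\ne w$. Let $\mathbb K'$ be generated over $\mathbb K$ by its $D+1$ coordinates. The scale constraint is a non-trivial polynomial relation among them, so $\mathrm{trdeg}(\mathbb K'/\mathbb K)\le D$. Call an index $k$ \emph{dependent} if $\alpha_k$ is algebraic over $\mathbb K'(\alpha_i:i<k)$, where only the $n$ indices above are used. Transcendence degree is additive in towers. The number of indices that are not dependent is therefore
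$$
\mathrm{trdeg}\{\mathbb K'(\alpha)/\mathbb K'\}=\mathrm{trdeg}\{\mathbb K'(\alpha)/\mathbb K\}-\mathrm{trdeg}(\mathbb K'/\mathbb K)\ge n-D.
$$
So at most $D$ indices are dependent.

By the two constraints, $w$ and $\wt w$ are linearly independent, and hence so are $\Psi w$ and $\Psi\wt w$. Row reduction over $\mathbb K'$ gives a basis $v,v'$ of their span whose first non-zero entries are in positions $j<j'$. For each day $t$, put
$$
y_t=\sum_iv_i\alpha_{t-i},\qquad y'_t=\sum_iv'_i\alpha_{t-i}.
$$
The pair $(y_t,y_t')$ is an invertible $\mathbb K'$-linear transform of $(E(t),\wt E(t))$.

Suppose that neither $t-j$ nor $t-j'$ is dependent. Then $y_t'$ is transcendental over $\mathbb K'$. Also $y_t$ is transcendental over $\mathbb K'(\alpha_i:i<t-j)$, a field that contains $y'_t$. So $E(t)$ and $\wt E(t)$ are algebraically independent over $\mathbb K'$. On the other hand,
$$
f_t\{E(t)\}-\wt f_t\{\wt E(t)\}+h(t)-\wt h(t)=0,
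$$
where $f_t$ and $\wt f_t$ are the polynomial pieces in force on day $t$. This relation has coefficients in $\mathbb K'$, so it must be trivial. In particular $f_t$ is constant, and day $t$ is not informative.

Every informative day thus has $t-j$ or $t-j'$ dependent. There are at most $2D$ such days.
\end{proof}

\begin{proof}[Proof of (iii)]
The $L+4$ functions $B_0(j-l)$ form a basis of $\mathcal S$, so $\Psi$ maps $\mathcal S$ onto $\R^{L+4}$. Choose $w,\wt w\in\mathcal S$ of unit norm such that
$$
E(t)=s(\alpha_t+\alpha_{t-1}),\qquad \wt E(t)=\wt s(\alpha_t+2\alpha_{t-1}),\qquad s,\wt s>0.
$$
Both satisfy the sign constraint, and $\Psi$ is injective on their span $\mathcal V$.

Let $\mathcal F$ be the 7-dimensional space of cubic splines on $\R$ with knots $-1,0,1$, and let $f(y)=y/s$. Consider the function equal to $y/\wt s$ for $y\le0$ and to $y/(2\wt s)$ for $y\ge0$. Let $\wt f$ be its convolution with the triangular density on $[-1,1]$. Then $\wt f\in\mathcal F$, and the convolution leaves the function unchanged outside $[-1,1]$. Therefore
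$$
f\{E(t)\}-\wt f\{\wt E(t)\}=\begin{cases}\alpha_t/2&\text{if }\wt E(t)>1,\\ -\alpha_{t-1}&\text{if }\wt E(t)<-1.\end{cases}
$$
Let $N=2d^h=2D-16$. Let $\mathcal H$ be spanned by $e_{2i-1}-2e_{2i}$, $1\le i\le d^h$, where $e_t$ are the coordinate vectors. Consider the coefficients for which $\wt E(t)>1$ on odd days and $\wt E(t)<-1$ on even days. They form an open set. It is non-empty, because $\alpha_1,\alpha_2,\dots$ can be chosen in turn. On this set,
$$
f(E)-\wt f(\wt E)=\sum_i\tfrac12\alpha_{2i-1}(e_{2i-1}-2e_{2i})\in\mathcal H,
$$
so a suitable $\wt h$ gives $\wt\eta=\eta$.
\end{proof}

\section{Proofs of Propositions \ref{prop:all} and \ref{prop:sharp}}\label{app:counter}

Both proofs use one perturbation. For an open interval $I\subset(0,L)$, let $u_I$ be the fourth derivative of a non-zero smooth function with compact support in $I$. Then $u_I\ne0$, and $u_I$ is orthogonal to cubic polynomials. Hence $w+au_I\in\mathcal W$ for all $a\in\R$, and for every spline $X$,
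\begin{equation}\label{eq:bump}
(u_I*X)(t)=0\quad\text{whenever no lag $t-\tau_k$ lies in $I$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:all}]
Constant paths give $\wt f(b)-f(b)=h(t)-\wt h(t)$ for all $b$ and $t$, so both sides equal a constant $c_0$. Put $y=(w*P)(t-\tau_k)$ and $\wt y=(\wt w*P)(t-\tau_k)$. The paths $b+aP(\cdot-\tau_k)$ give $f(b+a\wt y)=f(b+ay)$ for all real $a,b$. Since $f$ is not constant, $\wt y=y$. If the lags are dense, then $(\wt w-w)*P=0$ on $[0,L]$, so $\wt w=w$. Otherwise, choose $I$ containing no lag, and take $\wt w=w+u_I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Fix any $\wt w\ne w$ in $\mathcal W$. Take a linear path with small positive slope whose coefficients for $[-L,T]$ lie in $J$. For all nearby coefficients, $E'>0$ and $\wt E'>0$ on $[0,T]$. Then $\wt f=f\circ E\circ\wt E^{-1}$ gives the same predictor. This $\wt f$ is continuously differentiable if $f$ is.

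(ii) and (iii). By \eqref{eq:ties} applied to rational times, almost surely $E$ is constant on no interval. Let $Z\subset\R$ be closed and nowhere dense. Then $\{t\in[0,T]:E(t)\in Z\}$ is also closed and nowhere dense. Only finitely many knots lie in $[-L,T]$. We can therefore choose $I$ so that $E$ avoids $Z$ on the compact set
$$
G=[0,T]\cap\bigcup_k(\tau_k+\overline I).
$$
Let $\wt w=w+au_I$. By \eqref{eq:bump}, $\wt E=E$ on $[0,T]\setminus G$. Also $\wt E\to E$ uniformly as $a\to0$.

For (iii), let $Z$ be the complement of the dense open set. For small $a\ne0$ and all $t\in G$, the values $E(t)$ and $\wt E(t)$ lie in the same component of $\R\setminus Z$. Hence $f(\wt E)=f(E)$ on $[0,T]$.

For (ii), let $Z=\{\max E\}$. For small $a\ne0$ there is $y_0\in(\min E,\max E)$ with $E,\wt E\le y_0$ on $G$. Any smooth $f$ that vanishes exactly on $(-\infty,y_0]$ then has $f(\wt E)=f(E)$ on $[0,T]$.

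(iv) Let $w(l)=1/L$, $\wt w(l)=2l/L^2$ and $f(y)=\wt f(y)=y$. Let $\mathcal H$ consist of the functions $(w-\wt w)*x$ on $[0,T]$, where $x$ is any spline on the given knots. Its dimension is at most $(T+L)/\delta+5$. Its members are piecewise polynomials of degree at most 5, with breakpoints among the $\tau_k$ and $\tau_k+L$. For every path, $\wt h=h+(w-\wt w)*X$ gives $\wt\eta=\eta$.
\end{proof}

\section{Exposure Processes Satisfying Condition (b)}\label{app:cond}

\noindent\textit{Conditional densities.}
Suppose that each coefficient has conditional density at least $\rho_0>0$ on $J$, given the earlier ones. Given the earlier runs, each run is then within $\varepsilon$ of its targets with probability at least $\{\rho_0\min(\varepsilon,|J|)\}^\nu$. The exponential bound follows by successive conditioning.

\medskip\noindent\textit{Gaussian coefficients.}
Suppose that the means are bounded and that all finite covariance matrices have eigenvalues in $[\lambda_0,\lambda_1]\subset(0,\infty)$. Write the coefficients in the $n$ runs as $\alpha'+\sqrt{\lambda_0}Z$, where $\alpha'$ is Gaussian and $Z$ is an independent standard Gaussian vector. Chernoff's bound gives $|\alpha'|^2\le C'n$ with probability at least $1-e^{-n}$, where $C'$ does not depend on $n$. On this event, at least $n/2$ runs have all entries of $\alpha'$ bounded by $\sqrt{2C'}$. Given $\alpha'$, these runs are within $\varepsilon$ of their targets independently, each with probability bounded away from zero.

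\medskip\noindent\textit{Interpolated measurements.}
With unit knot spacing, the measurements are $X(\tau_{k+2})=(\alpha_{k-1}+4\alpha_k+\alpha_{k+1})/6$. Suppose that the coefficients are bounded by a constant, and that the measurements satisfy the probability bound in Condition (b). We show that the coefficients satisfy it too.

Extend each run by $\nu'$ indices on both sides, with any targets in $J$. Keep a fixed fraction of the runs, chosen so that the extended runs are disjoint. The measurements generated by the targets are convex combinations of them, so they lie in $J$. Suppose that the actual measurements are within $\varepsilon/6$ of these values. Then the coefficient errors $e_k$ satisfy
$$
|e_k|\le\varepsilon/4+\tfrac12\max(|e_{k-1}|,|e_{k+1}|)
$$
in the interior of the extended run. Iterating gives $|e_k|\le\varepsilon/2+2^{-\nu'}\sup_i|e_i|$ on the original run. This is less than $\varepsilon$ for a sufficiently large fixed $\nu'$.

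\end{document}
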